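\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp double logarithmic stability for a cavity\\ in an unknown medium on a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determination of a cavity in a Riemann surface, or in a planar domain, from the Dirichlet-to-Neumann map of a conductivity or magnetic Schr\"odinger operator whose coefficients are also unknown. For cavities of class $C^s$, with $s>2$ not an integer, the modulus of continuity is shown to be of exact order $(\log\log\frac1\eps)^{-s}$. The upper bound uses data on a single boundary arc. The lower bound holds with complete data and for smooth conductivities arbitrarily close to $1$ in any $C^m$ norm. The problem is therefore doubly exponentially ill-posed.
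\end{abstract}

\section{Introduction}

Let $(M,g)$ be a compact connected Riemann surface with smooth nonempty boundary, for instance the closure of a planar domain. By a \emph{cavity} we mean a nonempty open set $D\Subset\operatorname{int}M$ with $C^2$ boundary such that $M\setminus D$ is connected. On $M\setminus D$ we consider the operator
\begin{equation}\label{op}
L=(\nabla^X)^*\sigma\nabla^X+q,\qquad\nabla^X=d+iX,
\end{equation}
where $\sigma>0$ is a conductivity, $X$ is a real 1-form and $q$ is a complex potential. For $\sigma=1$ this is the magnetic Schr\"odinger operator, and for $X=0$, $q=0$ it is the conductivity operator. On each component of $\del D$ we impose one of the two conditions $u=0$ and $\nabla^X_\nu u=0$.

We call $(D,\sigma,X,q)$, together with these boundary conditions, a \emph{configuration}. We always assume that the equation $Lu=0$ has a unique solution $u_f\in H^1$ for each boundary value $f\in H^{1/2}(\del M)$. The \emph{Dirichlet-to-Neumann map} is given by
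\[
\langle\Lambda f,h\rangle=\int_{M\setminus D}\big(\sigma\langle\nabla^Xu_f,\nabla^Xu_h\rangle+qu_f\bar u_h\big)\,dV_g .
\]
For a nonempty open set $\Gamma\subset\del M$, we write $\|\Lambda_1-\Lambda_2\|_\Gamma$ for the supremum of $|\langle(\Lambda_1-\Lambda_2)f,h\rangle|$ over all $f,h$ in the unit ball of $H^{1/2}(\del M)$ that are supported in $\Gamma$.

The a priori class $\mathcal A(s,K)$ consists of the configurations with $D=\{\varrho<0\}$, where
\begin{gather}
\|\varrho\|_{C^s(M)}\le K,\qquad|\varrho|+|d\varrho|\ge K^{-1},\qquad\varrho|_{\del M}\ge K^{-1},\label{ap1}\\
\sigma\ge K^{-1},\qquad\|\sigma\|_{W^{1,\infty}(M)},\ \|X\|_{W^{1,\infty}(M)},\ \|q\|_{L^\infty(M)}\le K.\label{ap2}
\end{gather}
Here $C^s$ is the H\"older space of order $s$. With $d_H$ denoting the Hausdorff distance, our main results are the following two theorems.

\begin{thm}\label{thm:upper}
Let $s>2$ be a non-integer, let $K\ge1$ and let $\Gamma\subset\del M$ be open and nonempty. There are $C,\eps_0>0$, depending only on $(M,g),\Gamma,s,K$, such that any two configurations in $\mathcal A(s,K)$ with $\|\Lambda_1-\Lambda_2\|_\Gamma\le\eps$, $0<\eps<\eps_0$, satisfy
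\[
d_H(\del D_1,\del D_2)\le C\Big(\log\log\frac1\eps\Big)^{-s}.
\]
\end{thm}

The two configurations need not have the same coefficients anywhere, the same number of holes or the same boundary conditions on them.

\begin{thm}\label{thm:lower}
Let $D_1=\{\varrho_1<0\}$ be a cavity with real-analytic boundary and smooth defining function $\varrho_1$, for instance a coordinate disc. Fix either of the two boundary conditions, and let $s>2$, $m\in\mathbf N$ and $\delta>0$. There is $c>0$ such that for every small $\eps>0$ one can find a cavity $D_2=\{\varrho_2<0\}$ and conductivities $\sigma_1,\sigma_2\in C^\infty(M)$ with
\[
\|\varrho_1-\varrho_2\|_{C^s}\le\delta,\qquad\|\sigma_j-1\|_{C^m}\le\delta,
\]
for which the configurations $(D_j,\sigma_j,0,0)$ satisfy
\[
\|\Lambda_1-\Lambda_2\|_{\del M}\le\eps,\qquad d_H(\del D_1,\del D_2)\ge c\Big(\log\log\frac1\eps\Big)^{-s}.
\]
The functions $\sigma_j-1$ are supported in a closed annulus that does not depend on $\eps$ and is disjoint from $\del M\cup\bar D_1\cup\bar D_2$. The same statement holds for configurations $(D_j,1,0,q_j)$, with real potentials $q_j$ in place of $\sigma_j-1$.
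\end{thm}

Together they identify the modulus of continuity.

\begin{cor}
Let $s,\Gamma$ be as in Theorem \ref{thm:upper} and let $K$ be large enough. Let $\omega(\eps)$ be the supremum of $d_H(\del D_1,\del D_2)$ over all pairs in $\mathcal A(s,K)$ with $\|\Lambda_1-\Lambda_2\|_\Gamma\le\eps$. Then for small $\eps$
\[
c\Big(\log\log\frac1\eps\Big)^{-s}\le\omega(\eps)\le C\Big(\log\log\frac1\eps\Big)^{-s}.
\]
\end{cor}

Our starting point is the work of Andersson and Tzou \cite{AT}. They quantified the uniqueness theorem of Guillarmou and Tzou \cite{GT} by proving a $\log\log$ estimate for $q$, $dX$ and the holonomy on a known Riemann surface. Double logarithms occur in several other versions of Calder\'on's problem \cite{HW,CDR,CS}, and one would like to know whether the second logarithm can belong to such a problem and not only to its proof. The lower bounds of Mandache \cite{Ma}, Di Cristo and Rondi \cite{DR}, and Koch, R\"uland and Salo \cite{KRS} for Calder\'on type problems contain a single logarithm. Theorem \ref{thm:lower} shows that a second one does occur, with complete data and smooth coefficients.

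It is caused by the interaction of the two unknowns. In a known medium, a cavity is determined with single logarithmic stability, by Alessandrini, Beretta, Rosset and Vessella \cite{ABRV} and Alessandrini and Rondi \cite{AR}. Without a cavity, a conductivity or a potential in a Euclidean domain is determined with single logarithmic stability \cite{Al,NS}. When both are unknown, uniqueness for the planar Schr\"odinger equation was recently proved by Liimatainen, Lin and Ola \cite{LLO}, who also find the obstacle without first finding the potential. We are not aware of an earlier stability estimate in the setting of Theorem \ref{thm:upper}.

The idea behind Theorem \ref{thm:lower} is the following. Put a suitable ripple of frequency $n$ and height $n^{-s}$ on $\del D_1$. Conformally, this is \emph{exactly} the same as cutting the surface along a curve away from the cavity and inserting a cylinder of length $\eta\le e^{-cn}$. We then hide the extra length in the medium. In Section \ref{sec:layers} we construct two layered conductivities, close to $1$ in $C^m$, on cylinders whose lengths differ by $\eta$, such that the boundary data agree up to $\exp(-\eta^{-c})$. The resulting error is $\exp(-e^{cn})$. Ripples are the classical source of exponential instability for cavities, cf.\ \cite{AR}, and it is well known from homogenization that layers imitate anisotropy \cite{KV}. The new point is that the imitation can be made exponentially accurate under smooth a priori bounds.

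The proof of Theorem \ref{thm:upper} retraces these two steps. In Section \ref{sec:harm} we remove the medium at the cost of one logarithm, by reading harmonic functions from the exponential growth of solutions in an exterior region. C\^arstea, Liimatainen and Tzou \cite{CLT} used this idea to determine an unknown surface from exact and complete data. We give a quantitative version that allows first order terms and partial data. Our weights satisfy a Neumann condition on the inaccessible boundary, as in \cite{IUY,GT2}. In Section \ref{sec:cav} we pass from harmonic functions to the cavity, which costs the second logarithm.

The construction also limits the recovery of the quantities estimated in \cite{AT}.

\begin{thm}\label{thm:fields}
Let $m\ge2$ be an integer. There are $K,c>0$ such that for every small $\eps>0$ there are configurations $(D_j,1,X_j,q_j)\in\mathcal A(m+1,K)$ with real $q_j$, $\|X_j\|_{C^m}+\|q_j\|_{C^m}\le K$ and $\|\Lambda_1-\Lambda_2\|_{\del M}\le\eps$, for which
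\[
\min\big\{\|q_1-q_2\|_{L^2},\ \|d(X_1-X_2)\|_{L^2}\big\}\ge c\Big(\log\log\frac1\eps\Big)^{-m-1/2}.
\]
The norms are taken over $M\setminus(D_1\cup D_2)$.
\end{thm}

Thus nothing better than a $\log\log$ estimate can hold for the potential or the magnetic field once a part of the boundary is unknown. We do not prove an upper bound for these two quantities, and we make no claim that the estimate of \cite{AT} on a known surface is optimal.

\section{Preliminaries on surfaces with cavities}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:cav} we work under the hypotheses of Theorem \ref{thm:upper}. Unless stated otherwise, constants depend only on $(M,g),\Gamma,s,K$.

Extend $(M,g)$ smoothly to a slightly larger open surface. By the theorem of Gunning and Narasimhan \cite{GN}, every open Riemann surface carries a holomorphic function $z$ without critical points. Replacing $g$ by $|dz|^2$, and multiplying $q$ by the corresponding smooth factor, leaves $\Lambda$ unchanged. We may therefore use $z=x_1+ix_2$ as a Euclidean coordinate near every point. We write $\Delta=\del_{x_1}^2+\del_{x_2}^2$ and identify 1-forms with vector fields.

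Every sequence of cavities satisfying \eqref{ap1} has a subsequence along which $\varrho$ converges in $C^2$. The limit satisfies \eqref{ap1}, and by the implicit function theorem the boundaries are eventually small normal graphs over the limit boundary. In particular the limit is again a cavity. By this compactness, the constants in the Poincar\'e inequality, the extension theorems and the Schauder estimates used below are uniform over the class.

\subsection{Extension across the boundary}

Let $(x,y)$ be normal coordinates at $\del M$, where $x$ is arc length and $y>0$ in the interior of $M$. The following lemma is classical, cf.\ \cite{SU}.

\begin{lem}\label{lem:bd}
We have $|\sigma_1-\sigma_2|\le C\eps$ on $\Gamma$.
\end{lem}

\begin{proof}
Let $\chi$ be smooth and supported in a short arc of $\Gamma$. Put $h_k=\chi e^{ikx}$, and let $U_k$ be the function $h_k(x)e^{-ky}$ cut off to a thin collar. Then $L_jU_k=O(k(1+ky)e^{-ky})$. By Hardy's inequality, this has norm $O(k^{-1/2})$ as a functional on $H^1$ functions vanishing on $\del M$. For each fixed configuration, the solution with boundary value $h_k$ is therefore $U_k+o(1)$ in $H^1$, and
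\[
k^{-1}\langle\Lambda_jh_k,h_k\rangle\to\int_{\del M}\sigma_j|\chi|^2\,dx\qquad(k\to\infty).
\]
Since $\limsup k^{-1}\|h_k\|_{H^{1/2}}^2\le C\int|\chi|^2dx$ and $\chi$ is arbitrary, the claim follows.
\end{proof}

Let $\theta_j$ be the function $-\frac12\int_{x-y}^{x+y}X_j(\del_y)(t,0)\,dt$ cut off to a collar. It is bounded in $W^{2,\infty}$ and vanishes on $\del M$, so replacing $X_j$ by $X_j+d\theta_j$ does not change $\Lambda_j$. After this replacement $X_j(\nu)=0$ on $\del M$.

Choose a small smooth function $e_0\ge0$, $e_0\not\equiv0$, with support in $\Gamma$, and put
\[
E=\{-e_0(x)\le y<0\},\qquad\tilde M=M\cup E .
\]
Fix a small disc $U\Subset\operatorname{int}E$. After an affine change of $z$ we have $U=\{|z|<5\}$. Until the end of Section \ref{sec:cav}, sets described in terms of $|z|$ are subsets of $U$. We set
\[
B=\{|z|<1\},\qquad\Omega_j=\tilde M\setminus(D_j\cup B),\qquad\Sigma_j=\del\tilde M\cup\del D_j,
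\]
so that $\del\Omega_j=\Sigma_j\cup\del B$.

Extend $X_j$ and $q_j$ by zero to $E$. Extend $\sigma_j$ as $1+\chi(y)(\sigma_j(x,0)-1)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi(0)=1$ and $\chi(y)=0$ on $U$. Then $\sigma_j$ is Lipschitz, $|\sigma_1-\sigma_2|\le C\eps$ on $E$, and $L_j=-\Delta$ in $U$. Since $X_j(\nu)=0$ on $\del M$, the divergence of the extended field $X_j$ is bounded. Hence
\begin{equation}\label{lower}
|L_ju+\sigma_j\Delta u|\le C(|\nabla u|+|u|).
\end{equation}

From now on $L_j$ denotes the closed operator in $L^2(\tilde M\setminus D_j)$ defined by the sesquilinear form $\mathfrak a_j$ of \eqref{op}, with the Dirichlet condition on $\del\tilde M$ and the given conditions on $\del D_j$. Its adjoint is obtained by conjugating $q_j$. By elliptic regularity, both operators have as their domain the $H^2$ functions that satisfy the boundary conditions. Let $\mathcal D_j$ consist of those functions in this domain that vanish near $\bar B$. Norms without a subscript are $L^2$ norms.

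\subsection{A Carleman estimate}

Let $\mu_j$ solve
\[
\Delta\mu_j=1\ \text{in }\Omega_j,\qquad\del_\nu\mu_j=-1\ \text{on }\Sigma_j,\qquad\mu_j=0\ \text{on }\del B,
\]
where $\nu$ is the outer normal. Then $\|\mu_j\|_{C^2}\le C$. The next lemma is a form of H\"ormander's weighted $\bar\del$ estimate \cite{Ho}. The weight may have arbitrary critical points.

\begin{lem}\label{lem:carl}
There is $\lambda_0$ with the following property. Let $\varphi\in C^2(\Omega_j)$ be real and harmonic with $\del_\nu\varphi=0$ on $\Sigma_j$, and let $\rho=\varphi+\lambda\mu_j$ with $\lambda\ge\lambda_0$. Then
\[
\|e^\rho u\|\le\|e^\rho L_ju\|,\qquad\|e^\rho u\|\le\|e^\rho L_j^*u\|,\qquad u\in\mathcal D_j.
\]
\end{lem}

\begin{proof}
Let $w\in H^1(\Omega_j)$ vanish near $\del B$. Suppose that on $\Sigma_j$ it is a real multiple of a unimodular function $\mathbf e$ whose tangential derivative satisfies $|\del_T\mathbf e|\le\lambda$. For $v=e^\rho w$, integration by parts gives
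\[
2\|\del_{\bar z}v-\rho_{\bar z}v\|^2-2\|\del_zv+\rho_zv\|^2
=\int_{\Omega_j}\Delta\rho\,|v|^2-\int_{\Sigma_j}\big(\del_\nu\rho\,|v|^2+\Im(\bar v\,\del_Tv)\big),
\]
where the last term is understood by $H^{1/2}$ duality. We have $\Delta\rho=\lambda$, $\del_\nu\rho=-\lambda$ and $\Im(\bar v\del_Tv)=\Im(\bar{\mathbf e}\,\del_T\mathbf e)|v|^2$. Therefore
\begin{equation}\label{dbar}
\lambda\|e^\rho w\|^2\le2\|e^\rho\del_{\bar z}w\|^2 .
\end{equation}

Fix $\chi\in C_0^\infty(\operatorname{int}M)$ that equals $1$ near all cavities of the class. Let $Y$ be the real or the imaginary part of $\nabla u+i\chi X_ju$. This $H^1$ vector field is normal to the components of $\Sigma_j$ on which $u=0$, and tangent to the others. So \eqref{dbar} applies to $w=Y_1-iY_2$ once $\lambda$ exceeds the curvature of $\Sigma_j$. By \eqref{lower},
\[
2|\del_{\bar z}w|=|\operatorname{div}Y-i\operatorname{curl}Y|\le C(|L_ju|+|\nabla u|+|u|).
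\]
We also apply \eqref{dbar} to $\Re u$ and $\Im u$, with $\mathbf e=1$. Adding the four inequalities gives
\[
\lambda\big(\|e^\rho u\|^2+\|e^\rho\nabla u\|^2\big)\le C\big(\|e^\rho L_ju\|^2+\|e^\rho u\|^2+\|e^\rho\nabla u\|^2\big),
\]
and it remains to take $\lambda_0$ large. The proof for $L_j^*$ is the same.
\end{proof}

\section{Reduction to harmonic functions}\label{sec:harm}

For real $f\in C^\infty(\del B)$, let $\varphi_j=\varphi_j^f$ solve
\begin{equation}\label{mixed}
\Delta\varphi_j=0\ \text{in }\Omega_j,\qquad\del_\nu\varphi_j=0\ \text{on }\Sigma_j,\qquad\varphi_j=f\ \text{on }\del B .
\end{equation}
These functions depend on the cavity but not on the medium. The goal of this section is:

\begin{prop}\label{prop:harm}
If $\eps$ is small enough, then for every $f$
\[
\max_{1\le|z|\le3}|\varphi_1^f-\varphi_2^f|\le C\,\frac{\log\log(1/\eps)}{\log(1/\eps)}\,\|f\|_{L^\infty}.
\]
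\end{prop}

We normalize $\|f\|_{L^\infty}=1$. Then $|\varphi_j|\le1$ by the maximum principle, and $\nabla\varphi_j$ is uniformly bounded on compact subsets of $\{1<|z|<5\}$.

\subsection{Solutions with prescribed growth}

\begin{lem}\label{lem:peak}
Let $|z_0|=3$ and let $\tau$ be large. There is $u_1\in\mathcal D_1$, vanishing for $|z|\le4/3$, such that $F=L_1u_1$ is supported in $\{4/3\le|z|\le5/3\}$ and
\[
|u_1(z_0)|\ge\tau^{-C}e^{\tau\varphi_1(z_0)},\qquad\|e^{-\tau\varphi_1}F\|\le\tau^C,\qquad\|u_1\|_{H^1}\le e^{C\tau}.
\]
\end{lem}

\begin{proof}
Put $\lambda=48\log\tau$ and $\rho=\tau\varphi_1+\lambda\mu_1$. Since $\Delta\rho=\lambda$, there is a holomorphic function $H$ on $\{|z-z_0|<2\}$ with
\[
\Re H=\rho-\tfrac\lambda4|z-z_0|^2 .
\]
For $|z-z_0|\le1$ we have $|H'|+|\nabla\rho|\le C\tau$. Let $\chi_0$ be a cutoff that is supported in this disc and equals $1$ for $|z-z_0|\le1/2$. Then $F_0=-\Delta(\chi_0e^H)$ vanishes for $|z-z_0|\le1/2$, and
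\[
\|e^{-\rho}F_0\|\le C\tau e^{-\lambda/16}=C\tau^{-2}.
\]

By Lemma \ref{lem:carl} for $L_1^*$ and the Hahn--Banach theorem, there is $r\in L^2(\Omega_1)$ with $(r,L_1^*v)=(F_0,v)$ for all $v\in\mathcal D_1$ and $\|e^{-\rho}r\|\le C\tau^{-2}$. It is harmonic for $|z-z_0|<1/2$. The mean value property on a disc of radius $1/\tau$ gives $|r(z_0)|\le C\tau^{-1}e^{\rho(z_0)}$. Hence $u=\chi_0e^H-r$ satisfies $|u(z_0)|\ge e^{\rho(z_0)}/2$ and $\|e^{-\rho}u\|\le C$. Since $e^{\lambda|\mu_1|}\le\tau^C$, we get
\[
|u(z_0)|\ge\tau^{-C}e^{\tau\varphi_1(z_0)},\qquad\|e^{-\tau\varphi_1}u\|\le\tau^C .
\]

Moreover $(u,L_1^*v)=0$ for $v\in\mathcal D_1$, so $u$ is harmonic in $U\setminus\bar B$. Let $\chi_1$ be a cutoff that vanishes for $|z|\le4/3$ and equals $1$ outside $\{|z|<5/3\}$. Put $u_1=\chi_1u$ and $F=-[\Delta,\chi_1]u$. Then $(u_1,L_1^*v)=(F,v)$ for every $v$ in the domain of $L_1^*$. Thus $u_1$ is in the domain of $L_1$ and $L_1u_1=F$. The bound for $F$ follows from interior estimates for $u$ on discs of radius $1/\tau$. Finally $\|u_1\|_{H^1}\le C(\|u_1\|+\|F\|)\le e^{C\tau}$.
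\end{proof}

\subsection{Transfer to the second configuration}

\begin{proof}[Proof of Proposition \ref{prop:harm}]
Take $u_1$ and $F$ from Lemma \ref{lem:peak}. The trace $h=u_1|_{\del M}$ is supported in $\Gamma$. Let $u_2=u_1$ on $E$, and on $M\setminus D_2$ let $u_2$ be the solution for the second configuration with boundary value $h$. Then $u_2$ lies in the domain of the form $\mathfrak a_2$. For every $v$ in that domain,
\[
\mathfrak a_2(u_2,v)-(F,v)=\langle(\Lambda_2-\Lambda_1)h,v|_{\del M}\rangle+\int_E(\sigma_2-\sigma_1)\nabla u_1\cdot\nabla\bar v .
\]
The right side is bounded by $\eps e^{C\tau}\|v\|_{H^1}$. Fix $C_0$ so that $\mathfrak a_2+C_0$ is uniformly coercive on $H^1$. By the Lax--Milgram lemma, the right side equals $\mathfrak a_2(w,v)+C_0(w,v)$ for some $w$ in the form domain with $\|w\|_{H^1}\le\eps e^{C\tau}$. Hence $u_2-w$ is in the domain of $L_2$, and $L_2(u_2-w)=F+C_0w$.

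Let $\chi_2$ be a cutoff that vanishes near $\bar B$ and equals $1$ outside $\{|z|<5/4\}$. Then $\chi_2(u_2-w)=u_2-\chi_2w$ belongs to $\mathcal D_2$, and
\[
\|L_2(u_2-\chi_2w)-F\|\le C\|w\|_{H^1}.
\]
Apply Lemma \ref{lem:carl} with $\rho=-\tau\varphi_2+\lambda_0\mu_2$. With the notation $m(t)=\max_{1\le|z|\le t}|\varphi_1-\varphi_2|$ we obtain
\[
\|e^{-\tau\varphi_2}u_2\|\le C\|e^{-\tau\varphi_2}F\|+\eps e^{C\tau}\le\tau^Ce^{\tau m(2)}+\eps e^{C\tau}.
\]
Choose $\tau=c\log(1/\eps)$, with $c$ so small that the last term is at most $1$. Near $z_0$ the function $u_2=u_1$ is harmonic, so the mean value property gives
\[
\tau^{-C}e^{\tau\varphi_1(z_0)}\le|u_2(z_0)|\le\tau^Ce^{\tau\varphi_2(z_0)+\tau m(2)} .
\]
This holds for every $z_0$ with $|z_0|=3$, and also with $-f$ in place of $f$. Since $\varphi_1-\varphi_2$ vanishes on $\del B$, the maximum principle yields the two inequalities
\[
m(3)\le m(2)+C\frac{\log\tau}\tau,\qquad m(2)\le\frac{\log2}{\log3}\,m(3).
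\]
Therefore $m(3)\le C\tau^{-1}\log\tau$.
\end{proof}

\section{Stability for the cavity}\label{sec:cav}

We are left with a cavity problem for the Laplacian. Logarithmic estimates for such problems are known \cite{ABRV,AR}. Since we need the exact exponent, we give a proof.

\begin{prop}\label{prop:cav}
There are $C,\eta_0>0$ with the following property. If $0<\eta<\eta_0$ and $|\varphi_1^f-\varphi_2^f|\le\eta\|f\|_{L^\infty}$ on $\{1\le|z|\le3\}$ for all $f$, then $d_H(\del D_1,\del D_2)\le C|\log\eta|^{-s}$.
\end{prop}

\subsection{Auxiliary lemmas}

\begin{lem}\label{lem:phase}
For every $p\in\del D_j$ there is a holomorphic function $\Phi\in C^1(\Omega_j)$, smooth near $\del B$ and real on $\Sigma_j$, with $d\Phi(p)\ne0$. In particular $\Re\Phi=\varphi_j^f$ for $f=\Re\Phi|_{\del B}$, and $\nabla\varphi_j^f(p)\ne0$.
\end{lem}

\begin{proof}
Double $\tilde M\setminus(D_j\cup\{|z|\le1/2\})$ along $\Sigma_j$. The conformal boundary charts used for the doubling are $C^1$ diffeomorphisms up to the boundary, by Kellogg's theorem. The double is an open Riemann surface with an antiholomorphic involution $\iota$, and by \cite{GN} it carries a holomorphic function $Z$ without critical points. Both $Z+\overline{Z\circ\iota}$ and $i(Z-\overline{Z\circ\iota})$ are holomorphic and real on $\Sigma_j$, and they cannot both be critical at $p$.
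\end{proof}

\begin{lem}\label{lem:uniq}
If $\varphi_1^f=\varphi_2^f$ on $\{1\le|z|\le3\}$ for all $f$, then $D_1=D_2$.
\end{lem}

\begin{proof}
Take a nonconstant $\Phi$ on $\Omega_1$ from Lemma \ref{lem:phase}, and the corresponding $f$. Let $G$ be the component of $\operatorname{int}\Omega_1\cap\operatorname{int}\Omega_2$ that contains $\{1<|z|<3\}$. Then $\Re\Phi=\varphi_2^f$ in $G$. The set $\del G\cap\operatorname{int}\Omega_1$ is a relatively open subset of $\del D_2$, so it has countably many components. On each of them $\del_\nu\Re\Phi=0$, and so $\Im\Phi$ is constant.

Suppose that $W=\operatorname{int}\Omega_1\setminus\bar G$ is nonempty. Its boundary lies in $\Sigma_1\cup(\del G\cap\operatorname{int}\Omega_1)$, so $\Im\Phi(\del W)$ is countable. On the other hand, $\Phi(W)$ is a bounded open set whose boundary lies in $\Phi(\del W)$, and every horizontal line that meets this set meets its boundary. This is a contradiction. Hence $\Omega_1\subset\bar G\subset\Omega_2$, and we conclude by symmetry.
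\end{proof}

\begin{lem}\label{lem:disc}
Let $\psi$ be harmonic in the unit disc with $\|\psi\|_{C^s}\le1$. Suppose that $|\psi|\le e^{-t}$, $t\ge1$, on the concentric disc of radius $1/2$. Then $|\psi|\le Ct^{-s}$ and $|\nabla\psi|\le Ct^{1-s}$ on the closed unit disc.
\end{lem}

\begin{proof}
The $k$th Fourier coefficient of the boundary value is at most $2^{|k|}e^{-t}$. Its de la Vall\'ee Poussin mean of degree $2n$ is therefore $O(4^ne^{-t})$. By Jackson's theorem this mean differs from the boundary value by $O(n^{-s})$. Taking $n=\lceil t/4\rceil$ gives the first bound. The second follows by interpolation with the $C^s$ norm.
\end{proof}

\subsection{Conclusion of the stability estimate}

\begin{proof}[Proof of Proposition \ref{prop:cav}]
Suppose that the statement fails. Then there is a sequence of pairs, whose index we suppress, with
\begin{equation}\label{contra}
t:=|\log\eta|\to\infty,\qquad t^s\,d_H(\del D_1,\del D_2)\to\infty .
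\end{equation}
We may assume that both defining functions converge in $C^2$. For fixed $f$, the functions $\varphi_j^f$ have extensions across $\del D_j$ that are bounded in $C^s$, by the Schauder estimates. Every $C^2$ limit of these extensions solves \eqref{mixed} for the limit cavity. By Lemma \ref{lem:uniq} the two limit cavities coincide. Call this cavity $D$.

It follows that eventually
\[
\del D_2=\{x+h(x)\mathbf n(x):x\in\del D_1\},\qquad\delta:=\max|h|\to0,
\]
where $\mathbf n$ is the unit normal pointing out of $D_1$. Since $\delta\ge d_H(\del D_1,\del D_2)$, \eqref{contra} gives $t^{-s}=o(\delta)$. Choose $x_*\in\del D_1$ with $|h(x_*)|=\delta$, and pass to a subsequence so that $x_*\to p\in\del D$. By Lemma \ref{lem:phase} for the cavity $D$, there is a fixed $f$ such that $\varphi_j=\varphi_j^f$ satisfy
\begin{equation}\label{nondeg}
\liminf|\del_T\varphi_1(x_*)|=\liminf|\nabla\varphi_1(x_*)|>0 .
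\end{equation}
In the rest of the proof, constants may depend on $f$ and $D$.

We work in a thin fixed tubular neighbourhood of the component of $\del D$ through $p$. Let $\gamma_j$ be the component of $\del D_j$ that lies in it. Since $\del_\nu\varphi_j=0$ on $\gamma_j$, the function $\varphi_j$ has a single-valued harmonic conjugate $\psi_j$ on the outer side of $\gamma_j$, with $\psi_j=0$ on $\gamma_j$. Extend $\psi_j$ across $\gamma_j$ with bounded $C^s$ norm.

Fix a small $r_0>0$. For $x\in\gamma_1$, the closed disc of radius $r_0$ centred at $x+(\delta+r_0)\mathbf n(x)$ has distance $\delta$ from $D_1$, so it lies in $\Omega_1\cap\Omega_2$. The concentric discs of half the radius eventually lie in one compact annulus $A$ that is disjoint from $\bar D$. The three circles theorem, applied along fixed chains of discs that start in $\{1<|z|<3\}$, gives $|\nabla(\varphi_1-\varphi_2)|\le C\eta^\vartheta$ on $A$ for some $\vartheta>0$. So there is a number $c_*$, depending on the index, such that $\psi=\psi_1-\psi_2-c_*$ is $O(\eta^\vartheta)$ on $A$. By Lemma \ref{lem:disc},
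\[
|\psi(x+\delta\mathbf n)|\le Ct^{-s},\qquad|\nabla\psi(x+\delta\mathbf n)|\le Ct^{1-s},\qquad x\in\gamma_1 .
\]
Taylor's formula now gives
\[
|\psi(x+h\mathbf n)|\le C(t^{-s}+\delta t^{1-s}+\delta^2)=o(\delta).
\]
On the other hand, $\psi_2(x+h\mathbf n)=0$ and $\psi_1(x+h\mathbf n)=h\,\del_{\mathbf n}\psi_1(x)+O(\delta^2)$. For a suitable orientation $\del_{\mathbf n}\psi_1=\del_T\varphi_1$, so
\[
h\,\del_T\varphi_1=c_*+o(\delta)\quad\text{uniformly on }\gamma_1 .
\]
The derivative $\del_T\varphi_1$ vanishes somewhere on the closed curve $\gamma_1$, and hence $c_*=o(\delta)$. Evaluating at $x_*$ gives $\del_T\varphi_1(x_*)\to0$, which contradicts \eqref{nondeg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For small $\eps$, Proposition \ref{prop:harm} shows that Proposition \ref{prop:cav} applies with $\eta=(\log\frac1\eps)^{-1/2}$.
\end{proof}

\section{Layered media that hide a change of length}\label{sec:layers}

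We turn to the lower bounds, which do not use the previous sections. For a conductivity $\gamma(x)$ on an interval $I=[x_0,x_1]$ and $f_0,f_1\in H^{1/2}(\R/2\pi\Z)$, put
\[
Q_{I,\gamma}(f_0,f_1)=\min\Big\{\int_{I\times\R/2\pi\Z}\gamma|\nabla u|^2:\ u(x_0,\cdot)=f_0,\ u(x_1,\cdot)=f_1\Big\}.
\]

\begin{prop}\label{prop:delay}
Let $m\ge1$, $\ell>0$ and $P=8m+17$. There are $c,C>0$ such that for every large integer $N$ and every $0<\eta\le N^{-P}$ there are $\gamma_1,\gamma_2\in1+C_0^\infty(-\ell,\ell)$ with $\|\gamma_j-1\|_{C^m}\le C/N$ and
\[
|Q_{I_1,\gamma_1}-Q_{I_2,\gamma_2}|\le e^{-cN}Q_{I_1,\gamma_1},\qquad I_1=[-2\ell,2\ell],\quad I_2=[-2\ell-\eta,2\ell].
\]
\end{prop}

In this section constants depend only on $m$ and $\ell$. The two media will be defined through their scattering data. At frequencies small compared with $N$, both are almost reflectionless, and their transmission coefficients differ almost exactly by the factor that a length $\eta$ produces.

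\subsection{Scattering for a Dirac system on the line}

Let $\kappa\ne0$ and $V=\frac12(\log\gamma)'$. The substitution $w_\pm=\sqrt\gamma\,(y\pm y'/\kappa)$ turns the equation $(\gamma y')'=\kappa^2\gamma y$ into
\begin{equation}\label{dirac}
w'=\kappa Jw+\begin{bmatrix}0&V\\V&0\end{bmatrix}w,\qquad J=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\end{equation}
We need the small data scattering theory of this system. It is standard, cf.\ \cite{SW}, and we derive the facts that we use. Let $\mathcal W$ be the Banach space of real functions with norm
\[
\|V\|_{\mathcal W}=\sum_{k=0}^m\frac1{k!}\int_\R e^{2|x|}|V^{(k)}(x)|\,dx .
\]
For $V\in\mathcal W$ and $|\Re\kappa|\le1$, a fundamental matrix of \eqref{dirac} is $e^{\kappa xJ}Z(x)$, where
\begin{equation}\label{Z}
Z'=V(x)\begin{bmatrix}0&e^{-2\kappa x}\\e^{2\kappa x}&0\end{bmatrix}Z,\qquad Z(-\infty)=I .
\end{equation}
By iteration,
\[
S(\kappa):=Z(+\infty)=\begin{bmatrix}a(\kappa)&b(-\kappa)\\b(\kappa)&a(-\kappa)\end{bmatrix},\qquad a=1+\sum_{n\ge2\text{ even}}T_n,\quad b=\sum_{n\text{ odd}}T_n,
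\]
where
\[
T_n(\kappa)=\int_{x_1<\dots<x_n}V(x_1)\cdots V(x_n)\,e^{2\kappa(x_1-x_2+\dots\pm x_n)}\,dx .
\]
The matrix in \eqref{Z} is trace free, and it is a multiple of a constant matrix when $\kappa=0$. Hence
\begin{equation}\label{det}
a(\kappa)a(-\kappa)=1+b(\kappa)b(-\kappa),\qquad b(0)=\sinh\int_\R V .
\end{equation}
For even $n$ the alternating sum is negative. So if $\|V\|_{\mathcal W}\le1/4$, then $a$ is holomorphic in the half-plane $\Re\kappa>-1$ and satisfies $|a-1|\le\cosh\frac14-1<\frac12$ there.

\begin{lem}\label{lem:inv}
Let $b$ be holomorphic near the strip $|\Re\kappa|\le2$ and real for real $\kappa$. Suppose that $|b(\kappa)|\le\delta(1+|\kappa|)^{-m-2}$ in the strip. If $\delta$ is small enough, there is $V\in\mathcal W$ with $\|V\|_{\mathcal W}\le C\delta$ whose scattering matrix has lower left entry $b$.
\end{lem}

\begin{proof}
By Fourier inversion and a shift of contour, $b(\kappa)=\int\beta(x)e^{2\kappa x}dx$, where $\beta$ is real and $|\beta^{(k)}(x)|\le C\delta e^{-4|x|}$ for $k\le m$. So $\|\beta\|_{\mathcal W}\le C\delta$.

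For odd $n$, let $\beta_n(V_1,\dots,V_n)$ be the density of the image of the measure $\mathbf 1_{\{x_1<\dots<x_n\}}\prod V_k(x_k)\,dx$ under the map $x\mapsto x_1-x_2+\dots+x_n$. This multilinear operation commutes with simultaneous translations, so it obeys the Leibniz rule. Together with $|x_1-x_2+\dots+x_n|\le\sum|x_k|$, this gives
\[
\|\beta_n(V_1,\dots,V_n)\|_{\mathcal W}\le\prod_k\|V_k\|_{\mathcal W}.
\]
We have to solve $V+\sum_{n\ge3\text{ odd}}\beta_n(V,\dots,V)=\beta$. On the ball of radius $1/4$ the sum has Lipschitz constant at most $\sum_{n\ge3}n4^{1-n}<1/2$. The contraction principle gives a solution with $\|V\|_{\mathcal W}\le2\|\beta\|_{\mathcal W}$.
\end{proof}

\subsection{Construction of the scattering data}

\begin{lem}\label{lem:pair}
Let $N$ be large and $0<\theta\le N^{1-P}$. There are $V_1,V_2\in\mathcal W$ with $\|V_j\|_{\mathcal W}\le CN^{-m-1}$ and $\int V_j=0$, whose scattering matrices satisfy
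\[
|S_1(\kappa)-S_2(\kappa)e^{\theta\kappa J}|\le C4^{-N},\qquad|\kappa|\le1/2 .
\]
\end{lem}

\begin{proof}
Put $p=3m+8$ and
\[
t(\kappa)=\frac\kappa{\kappa+8},\qquad\Theta(\kappa)=\theta\kappa\big(1-t(\kappa)^{4N}\big)^p,\qquad R(\kappa)=\Theta(\kappa)+\Theta(-\kappa).
\]
We shall arrange that $a_1/a_2=e^\Theta$ and that $b_1,b_2$ vanish to order $2N$ at the origin.

For $\Re\kappa\ge-2$ we have $|t|\le1$, and so
\[
|1-t^{4N}|\le4N|1-t|\le\frac{CN}{1+|\kappa|}.
\]
In particular $\Theta$ is bounded in this half-plane. There we also have, by the inequality between the arithmetic and geometric means,
\[
\big(|\kappa|^4|\kappa-8|^2\big)^{1/3}\le\tfrac13\big(2|\kappa|^2+|\kappa-8|^2\big)\le|\kappa+8|^2 .
\]
This implies that $|t(\pm\kappa)|^4\le|t(\kappa)t(-\kappa)|\le1$ in the strip $|\Re\kappa|\le2$. Factoring the difference of $p$th powers in $R$, we find that in the strip
\begin{equation}\label{R}
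|R(\kappa)|\le C\theta N^{p-1}(1+|\kappa|)^{2-p}\,|t(\kappa)t(-\kappa)|^N .
\end{equation}

Next we write $R$ as a difference of two squares. Put
\[
\Pi(\kappa)=\theta^{1/2}\frac{(t(\kappa)t(-\kappa))^N}{(64-\kappa^2)^{m+2}},\qquad
\xi_1=\frac12\Big(\frac R\Pi+\Pi\Big),\qquad\xi_2=\frac12\Big(\frac R\Pi-\Pi\Big).
\]
Then $\xi_1^2-\xi_2^2=R$. The only zero of $\Pi$ is at the origin and has order $2N$, while $R$ vanishes there to order at least $4N$. So the $\xi_j$ are holomorphic near the strip, even, real for real $\kappa$, and vanish to order at least $2N$ at $0$. By \eqref{R} and the choice of $p$ and $P$,
\[
|\xi_j(\kappa)|\le C\theta^{1/2}N^{p-1}(1+|\kappa|)^{-m-2}\le CN^{-m-1}(1+|\kappa|)^{-m-2}.
\]
The functions
\[
b_j=\xi_j\Big(\frac{e^{\xi_j^2}-1}{\xi_j^2}\Big)^{1/2},
\]
with the square root taken close to $1$, have all the same properties. Let $V_j$ be given by Lemma \ref{lem:inv}. By \eqref{det} we have $\int V_j=0$ and
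\[
\log a_j(\kappa)+\log a_j(-\kappa)=\log\big(1+b_j(\kappa)^2\big)=\xi_j(\kappa)^2,\qquad|\Re\kappa|<1 .
\]
Thus $\log a_1-\log a_2-\Theta$ is bounded and holomorphic for $\Re\kappa>-1$, and it is odd for $|\Re\kappa|<1$. It extends to a bounded odd entire function, which must vanish. Hence $a_1=e^\Theta a_2$.

Let $|\kappa|\le1/2$. Then $|\Theta(\kappa)-\theta\kappa|\le C|t|^{4N}\le C4^{-N}$. Since $|b_j|\le1$ on the unit disc, the Schwarz lemma gives $|b_j(\kappa)|\le4^{-N}$. The lemma follows.
\end{proof}

\subsection{Estimates for the energy}

\begin{proof}[Proof of Proposition \ref{prop:delay}]
Apply Lemma \ref{lem:pair} with $\theta=N\eta$, and put $W_j(x)=\int_{-\infty}^{Nx}V_j$. The potential $W_j'$ has scattering matrix $S_j(\kappa/N)$. Using $\int V_j=0$, we have
\[
\|W_j\|_{C^m}\le C/N,\qquad|W_j(x)|\le e^{-2N|x|},\qquad\int e^{2N|x|}|W_j'|\,dx\le1 .
\]
Let $\chi\in C_0^\infty(-\ell,\ell)$ be real and equal to $1$ on $[-\ell/2,\ell/2]$. Let $\tilde W_j\in C_0^\infty(-\ell,\ell)$ be a mollification of $\chi W_j$, so fine that
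\[
\int e^{N|x|}|\tilde W_j'-W_j'|\,dx\le Ce^{-N\ell/2}.
\]
Set $\gamma_j=e^{2\tilde W_j}$. Then $\|\gamma_j-1\|_{C^m}\le C/N$. Apply Gronwall's inequality to \eqref{Z} and use Lemma \ref{lem:pair}. This shows that the scattering matrices $\tilde S_j$ of $\tilde W_j'$ satisfy, for some $c_0>0$,
\[
|\tilde S_1(\kappa)-\tilde S_2(\kappa)e^{\eta\kappa J}|\le Ce^{-c_0N},\qquad|\tilde S_j(\kappa)|\le C,\qquad|\kappa|\le N/2 .
\]

The transfer matrices of \eqref{dirac} across $I_1$ and $I_2$ are
\[
e^{2\ell\kappa J}\tilde S_1e^{2\ell\kappa J}\qquad\text{and}\qquad e^{2\ell\kappa J}\tilde S_2e^{\eta\kappa J}e^{2\ell\kappa J}.
\]
They differ by at most $Ce^{4\ell|\kappa|-c_0N}$. Let
\[
\mathcal M_j(\kappa)=\begin{bmatrix}A_j&B_j\\C_j&E_j\end{bmatrix}
\]
be the transfer matrix of $(y,\gamma_jy')$ across $I_j$. It is an entire function of $\kappa$. Estimating it on the circle $|\kappa|=c_1N$, where $0<c_1\le1/2$, and using the maximum principle, we get for large $N$
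\begin{equation}\label{M}
|\mathcal M_1-\mathcal M_2|\le CNe^{(4\ell c_1-c_0)N},\qquad|\mathcal M_j|\le CNe^{4\ell c_1N},\qquad|\kappa|\le c_1N .
\end{equation}
Fix $c_1$ with $8\ell c_1\le c_0/2$.

By Fourier expansion in the angular variable, it suffices to compare the forms
\[
Q_j^k(y_0,y_1)=\min\int_{I_j}\gamma_j\big(|y'|^2+k^2|y|^2\big)\,dx,\qquad k=0,1,2,\dots,
\]
where the minimum is over functions with end values $y_0,y_1$. Integration by parts gives, with the entries evaluated at $\kappa=k$,
\[
Q_j^k=\frac{A_j|y_0|^2-2\Re(y_0\bar y_1)+E_j|y_1|^2}{B_j},\qquad B_j\ge\int_{I_j}\gamma_j^{-1}\ge\ell .
\]
For $k\le c_1N$, the coefficients of $Q_1^k$ and $Q_2^k$ differ by at most $CN^2e^{-c_0N/2}$, by \eqref{M}. This gives the required relative bound, because $Q_j^0=|y_0-y_1|^2/B_j$ with $B_j\le C$, and $Q_1^k\ge c(|y_0|^2+|y_1|^2)$ for $k\ge1$.

For $k>c_1N$ we use that $\gamma_j=1$ within distance $\ell$ of both ends of $I_j$. Discarding the energy of the middle part, or requiring $y=0$ there, gives
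\[
k\tanh(k\ell)\big(|y_0|^2+|y_1|^2\big)\le Q_j^k\le k\coth(k\ell)\big(|y_0|^2+|y_1|^2\big).
\]
So $Q_2^k/Q_1^k=1+O(e^{-2c_1\ell N})$, and the proof is complete.
\end{proof}

\begin{rem}
Take $\eta=N^{-P}$ and regard one end of each cylinder as the boundary of a cavity. Then two concentric circular cavities in a disc, with radii differing by about $(\log\frac1\eps)^{-P}$, can have data within $\eps$ of each other. So in an unknown medium even the radius of a circular cavity is only logarithmically stable.
\end{rem}

\section{Instability for the cavity and the fields}\label{sec:inst}

Fix a component of $\del D_1$. Since it is analytic, there are $\ell>0$ and a holomorphic coordinate $z$ that identifies a neighbourhood of it in $\operatorname{int}M$ with the annulus $\{e^{-\ell}\le|z|\le e^{8\ell}\}$, in such a way that $D_1$ corresponds to $|z|<1$.

For a small constant $\alpha_0>0$ and a large integer $n$, put
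\[
\alpha=\alpha_0n^{1-s},\qquad\eta=\frac1n\log\big(1+\alpha e^{-n\ell}\big)\le\frac\alpha ne^{-n\ell},
\]
and define
\begin{align*}
\Psi(z)&=e^{-\eta}z\,(1-\alpha z^{-n})^{1/n},&&|z|\ge1,\\
\zeta(z)&=\log z+\frac1n\log\big(1+e^{n\ell}z^{-n}\big)\in\C/2\pi i\Z,&&|z|\ge e^{2\ell}.
\end{align*}
As $n\to\infty$, the function $\zeta-\log z$ tends to zero exponentially fast with all its derivatives. So for large $n$, $\zeta$ is a holomorphic coordinate on $\{e^{2\ell}\le|z|\le e^{8\ell}\}$, and it is uniformly smooth.

\begin{lem}\label{lem:ripple}
For large $n$ the following statements hold.
\begin{enumerate}
\item The restriction of $\Psi$ to $\{1\le|z|\le e^{4\ell}\}$ extends to a $C^s$ diffeomorphism $\tilde\Psi$ of $M$ that is the identity outside the coordinate annulus. In the annulus, $\|\tilde\Psi-\mathrm{id}\|_{C^s}\le C\alpha_0$.
\item The cavity $D_2=\tilde\Psi(D_1)$ satisfies $d_H(\del D_1,\del D_2)\ge c\alpha_0n^{-s}$.
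\item Near the curve $\{\Re\zeta=3\ell\}$ we have $\zeta\circ\Psi=\zeta-\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\{1\le|z|\le e^{4\ell}\}$ we have $\|\Psi-\mathrm{id}\|_{C^k}\le C_k\alpha n^{k-1}$ for every integer $k\ge0$. So the $C^1$ norm tends to zero, and by interpolation the $C^s$ norm is at most $C\alpha_0$. Applying a fixed extension operator and a cutoff to $\Psi-\mathrm{id}$ proves the first statement. The second follows from $|\Psi(1)|\le(1-\alpha)^{1/n}\le1-\alpha/n$.

For the third, the definition of $\eta$ gives
\[
\Psi(z)^n+e^{n\ell}=e^{-n\eta}\big(z^n+e^{n\ell}\big).
\]
Since $e^{n\zeta}=z^n+e^{n\ell}$, the function $\zeta\circ\Psi-\zeta+\eta$ takes its values in $\frac{2\pi i}n\Z$. Near the curve it is exponentially small in $n$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\varrho_2=\varrho_1\circ\tilde\Psi^{-1}$, and fix $\alpha_0$ so small that $\|\varrho_1-\varrho_2\|_{C^s}\le\delta$. Put $N=\lfloor e^{n\ell/P}\rfloor$, so that $\eta\le N^{-P}$. With $\gamma_j$ from Proposition \ref{prop:delay}, let $\sigma_j=\gamma_j(\Re\zeta-5\ell)$ on $\{4\ell\le\Re\zeta\le6\ell\}$, and let $\sigma_j=1$ elsewhere. Then $\|\sigma_j-1\|_{C^m}\le C/N$, and $\sigma_j-1$ is supported in $\{e^{3\ell}\le|z|\le e^{7\ell}\}$.

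Let $A$ be the annulus between the curves $\{|z|=1\}$ and $\{\Re\zeta=3\ell\}$. By Lemma \ref{lem:ripple} we have decompositions
\begin{align*}
M\setminus D_1&=A\cup\{3\ell\le\Re\zeta\le7\ell\}\cup M',\\
M\setminus D_2&=\Psi(A)\cup\{3\ell-\eta\le\Re\zeta\le7\ell\}\cup M',
\end{align*}
with the same remaining part $M'$. The map $\Psi$ is conformal on $A$, so it preserves the Dirichlet integral. It also preserves the angle $\Im\zeta$ on the outer boundary of $A$. The Dirichlet principle therefore gives, for both values of $j$,
\begin{equation}\label{glue}
\langle\Lambda_jf,f\rangle=\min_{v,u}\Big\{\int_A|dv|^2+Q_{I_j,\gamma_j}\big(v|_{\Re\zeta=3\ell},\,u|_{\Re\zeta=7\ell}\big)+\int_{M'}|du|^2\Big\}.
\end{equation}
Here the traces are regarded as functions of $\Im\zeta$. The minimum is over $v\in H^1(A)$ and $u\in H^1(M')$ with $u|_{\del M}=f$, which in the Dirichlet case must also vanish on $\del D_1$. This set does not depend on $j$. By Proposition \ref{prop:delay},
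\[
|\langle(\Lambda_1-\Lambda_2)f,f\rangle|\le e^{-cN}\langle\Lambda_1f,f\rangle\le Ce^{-cN}\|f\|_{H^{1/2}}^2 .
\]
The forms are Hermitian, so $\|\Lambda_1-\Lambda_2\|_{\del M}\le Ce^{-cN}$.

Given a small $\eps$, take
\[
n=\Big\lceil\frac{2P}\ell\log\log\frac1\eps\Big\rceil .
\]
Then $N\ge(\log\frac1\eps)^2-1$, and so $Ce^{-cN}\le\eps$. Lemma \ref{lem:ripple} gives the lower bound for the Hausdorff distance.

For the last assertion, carry out the construction with $m+2$ in place of $m$, and put $q_j=-\sigma_j^{-1/2}d^*d\,\sigma_j^{1/2}$. The substitution $u\mapsto\sigma_j^{1/2}u$ turns the conductivity equation into the Schr\"odinger equation with potential $q_j$. It changes neither the boundary conditions nor $\Lambda_j$, because $\sigma_j=1$ near $\del M\cup\del D_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
Let $D_1$ be a coordinate disc. Use the construction above with $s=m+1$, and with conductivities that are close to $1$ in $C^{m+2}$. Fix a smooth real 1-form $X_2$ and a smooth function $q_2^0\ge0$, both supported in $\{e^{-\ell}<|z|<e^\ell\}$, such that
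\[
dX_2=q_2^0\,dV_g=\tfrac i2\,dz\wedge d\bar z\quad\text{near }|z|=1 .
\]
Define $X_1=\tilde\Psi^*X_2$ and $q_1^0\,dV_g=\tilde\Psi^*(q_2^0\,dV_g)$. These are bounded in $C^m$, since $\tilde\Psi$ is bounded in $C^{m+1}$.

The energy forms of the configurations $(D_j,\sigma_j,X_j,q_j^0)$ are nonnegative, and they are positive definite on functions that vanish on $\del M$. Formula \eqref{glue} remains valid for both $j$ if its first integral is replaced by $\int_A(|\nabla^{X_1}v|^2+q_1^0|v|^2)$. Hence $\|\Lambda_1-\Lambda_2\|_{\del M}\le\eps$ as before. The substitution $u\mapsto\sigma_j^{1/2}u$ removes the conductivities. It produces real potentials $q_j$ that are bounded in $C^m$ and equal $q_j^0$ for $|z|<e^{3\ell}$.

The ring $\{1+1/n\le|z|\le1+2/n\}$ lies outside both cavities. On it,
\[
d(X_1-X_2)=(q_1-q_2)\,dV_g=\big(|\Psi'|^2-1\big)\tfrac i2\,dz\wedge d\bar z .
\]
Since $\Psi'=e^{-\eta}(1-\alpha z^{-n})^{1/n-1}$, we have $|\Psi'|^2-1=2\alpha\Re z^{-n}+o(\alpha)$. The ring has area comparable to $1/n$, and $|z^{-n}|\ge e^{-2}$ on it. Both $L^2$ norms are therefore at least $c\alpha n^{-1/2}=c\alpha_0n^{-m-1/2}$. As $n\le C\log\log\frac1\eps$, the theorem follows.
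\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G.~Alessandrini. Stable determination of conductivity by boundary measurements. \emph{Appl. Anal.}, 27:153--172, 1988.

\bibitem{ABRV} G.~Alessandrini, E.~Beretta, E.~Rosset, and S.~Vessella. Optimal stability for inverse elliptic boundary value problems with unknown boundaries. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 29:755--806, 2000.

\bibitem{AR} G.~Alessandrini and L.~Rondi. Optimal stability for the inverse problem of multiple cavities. \emph{J. Differential Equations}, 176:356--386, 2001.

\bibitem{AT} J.~Andersson and L.~Tzou. Stability for a magnetic Schr\"odinger operator on a Riemann surface with boundary. arXiv:1603.01095.

\bibitem{CDR} P.~Caro, D.~Dos Santos Ferreira, and A.~Ruiz. Stability estimates for the Calder\'on problem with partial data. arXiv:1405.1217.

\bibitem{CS} P.~Caro and M.~Salo. Stability of the Calder\'on problem in admissible geometries. arXiv:1404.6652.

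\bibitem{CLT} C.~I. C\^arstea, T.~Liimatainen, and L.~Tzou. The Calder\'on problem on Riemannian surfaces and for minimal surfaces. arXiv:2406.16944.

\bibitem{DR} M.~Di~Cristo and L.~Rondi. Examples of exponential instability for elliptic inverse problems. arXiv:math/0303126.

\bibitem{GT2} C.~Guillarmou and L.~Tzou. Calder\'on inverse problem with partial data on Riemann surfaces. \emph{Duke Math. J.}, 158:83--120, 2011.

\bibitem{GT} C.~Guillarmou and L.~Tzou. Identification of a connection from Cauchy data on a Riemann surface with boundary. \emph{Geom. Funct. Anal.}, 21:393--418, 2011.

\bibitem{GN} R.~C. Gunning and R.~Narasimhan. Immersion of open Riemann surfaces. \emph{Math. Ann.}, 174:103--108, 1967.

\bibitem{HW} H.~Heck and J.-N. Wang. Stability estimates for the inverse boundary value problem by partial Cauchy data. \emph{Inverse Problems}, 22:1787--1796, 2006.

\bibitem{Ho} L.~H\"ormander. $L^2$ estimates and existence theorems for the $\bar\partial$ operator. \emph{Acta Math.}, 113:89--152, 1965.

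\bibitem{IUY} O.~Yu. Imanuvilov, G.~Uhlmann, and M.~Yamamoto. The Calder\'on problem with partial data in two dimensions. \emph{J. Amer. Math. Soc.}, 23:655--691, 2010.

\bibitem{KRS} H.~Koch, A.~R\"uland, and M.~Salo. On instability mechanisms for inverse problems. \emph{Ars Inven. Anal.}, Paper No.~7, 2021; revised 2025. arXiv:2012.01855.

\bibitem{KV} R.~V. Kohn and M.~Vogelius. Relaxation of a variational method for impedance computed tomography. \emph{Comm. Pure Appl. Math.}, 40:745--777, 1987.

\bibitem{LLO} T.~Liimatainen, Y.-H. Lin, and P.~Ola. A Schiffer-type inverse obstacle problem for the planar Schr\"odinger equation with a single measurement. arXiv:2610.12206.

\bibitem{Ma} N.~Mandache. Exponential instability in an inverse problem for the Schr\"odinger equation. \emph{Inverse Problems}, 17:1435--1444, 2001.

\bibitem{NS} R.~Novikov and M.~Santacesaria. A global stability estimate for the Gel'fand--Calder\'on inverse problem in two dimensions. arXiv:1008.4888.

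\bibitem{SU} J.~Sylvester and G.~Uhlmann. Inverse boundary value problems at the boundary---continuous dependence. \emph{Comm. Pure Appl. Math.}, 41:197--219, 1988.

\bibitem{SW} J.~Sylvester and D.~P. Winebrenner. Linear and nonlinear inverse scattering. \emph{SIAM J. Appl. Math.}, 59:669--699, 1998.

\end{thebibliography}

\end{document}
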